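\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\ETR}{\mathrm{ETR}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\BS}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}

\title[The class Fodor principle and class choice]{The class Fodor principle has the same universes as class choice, but is not preserved by class forcing}
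\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable model of $\ZFC$ expands to a model of $\GBC$ with the class Fodor principle if and only if it expands to a model of $\GBC$ with $\Sigma^1_1$-class choice. We prove this, characterize these models by their elementary extensions, and answer the questions of Gitman, Hamkins and Karagila. The principle can be both destroyed and created over models of Kelley-Morse set theory $\KM$ by forcing that adds no sets. It is preserved by $\Ord$-c.c.\ forcing over $\KM$, but not over $\GBC$. It fails for the definable classes of $L$. Our method also shows that every countable model of $\KM$ has an extension with the same sets satisfying $\KM$ and a forcing axiom for classes, under which the class Fodor principle and $\diamondsuit_{\Ord}$ fail and every stationary class reflects.
\end{abstract}

\maketitle

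\section{Introduction}

A class of ordinals is stationary if it meets every class club, and the \emph{class Fodor principle} says that a regressive function on such a class always has a stationary fiber. The usual proof of Fodor's lemma selects, for each fiber, a club avoiding it. For classes, this selection is an instance of the class choice principle $\CC(\Sigma^1_1)$. Gitman, Hamkins and Karagila \cite{GHK21}, building on \cite{Kar18} and \cite{GHJ26}, proved that even Kelley-Morse set theory $\KM$ does not prove the class Fodor principle. Their wider aim was to locate the principle among the second-order set theories. They proposed to find out in which natural models it holds, asking in particular about the definable classes of $L$, and they asked whether it is invariant under pre-tame class forcing, or at least preserved by $\Ord$-c.c.\ forcing.

Consistency strength does not detect the principle, because $\GBC+\CC(\Sigma^1_1)$ is conservative over $\ZFC$ by a theorem of Enayat \cite{Ena22}. The models witnessing this are $\omega$-nonstandard, however, and there is a finer measure. Call a model of $\ZFC$ a \emph{universe} of a second-order theory if it is the first-order part of a model of that theory. Class choice demands a good deal of a standard universe: over a transitive model it yields truth predicates iterated through all the ordinals. Enayat characterized the countable nonstandard universes of class choice, extending a theorem of Barwise and Schlipf on arithmetic \cite{BS75}. The class Fodor principle looks much weaker, since it concerns only clubs. We show that it makes exactly the same demand.

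\begin{maintheorem*}
The class Fodor principle and $\CC(\Sigma^1_1)$ have the same countable universes over $\GBC$. Indeed, let $\langle M,\in,A\rangle$ be a countable model of $\ZFC$ in the language with a predicate $A$, in which a global well-order is definable. The following are equivalent.
\begin{enumerate}
\item There is a model of $\GBC$ and the class Fodor principle with first-order part $M$ in which $A$ is a class.
\item There is a model of $\GBC+\CC(\Sigma^1_1)$ with first-order part $M$ in which $A$ is a class.
\item For every ordinal $\lambda$ of $M$, the structure $\langle M,\in,A\rangle$ has an elementary extension $N$ with an ordinal $\delta$ such that $M=V_\delta^N$ and $\cf^N(\delta)>\lambda$.
\end{enumerate}
\end{maintheorem*}

\noindent The proof combines normal ultrapowers of countable models, as used by Hutchinson \cite{Hut76}, with an overspill argument in the manner of \cite{BS75}. It changes the classes. No change is needed when $\Ord$ is $\Pi^1_1$-indescribable, for then the two principles are equivalent (theorem \ref{th:indescribable}).

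In general they differ, and class forcing shows the difference. Tame forcing preserves $\KM$ with full class choice, whereas we shall prove the following. It answers every part of the forcing question of \cite{GHK21}.

\begin{theorem}\label{th:forcing}
Suppose $\KM$ is consistent.
\begin{enumerate}
\item Over some model of $\KM$, the class Fodor principle is destroyed by tame forcing that adds no sets.
\item Over some model of $\KM$, the class Fodor principle is created by tame forcing that adds no sets.
\item Over every model of $\GBC+\Pi^1_1$-comprehension, the class Fodor principle is preserved by $\Ord$-c.c.\ forcing.
\item Over some model of $\GBC$, the class Fodor principle is destroyed by $\Ord$-c.c.\ forcing that adds no sets.
\end{enumerate}
\end{theorem}

The models of \cite{GHK21} are unions of chains of forcing extensions, and they satisfy $\KM$ because the forcing is homogeneous. We need forcing that is not homogeneous, and so we prove a general theorem producing such chains (theorem \ref{th:chain}). It also shows that the failure of the class Fodor principle in $\KM$ is one consequence of a forcing axiom, which can be imposed on any countable universe of $\KM$.

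\begin{theorem}\label{th:axiom}
Every countable model of $\KM$ has an extension with the same sets satisfying $\KM$ and the forcing axiom for productively distributive class forcing. In every model of this theory, each stationary class reflects, $\diamondsuit_{\Ord}$ fails, and some regressive function on a class club has no stationary fiber.
\end{theorem}

We close the introduction with the question about $L$, which has a short negative answer. If $M\models\ZFC$ is $\omega$-standard, then the class Fodor principle fails for its definable classes. Let $S$ be the class of infinite $\alpha$ with $V_\alpha\not\models\ZFC$, and map $\alpha\in S$ to the index of the first axiom that fails in $V_\alpha$. By reflection, each fiber is nonstationary. It remains to see that $S$ is stationary, which extends the folklore example given in \cite{GHK21}. Let $C$ be a club that is $\Sigma_n$-definable from $p$, and let $\alpha$ be least with $p\in V_\alpha\prec_{\Sigma_{n+2}}V$. Then $C$ is unbounded in $\alpha$, so $\alpha\in C$. If $V_\alpha$ satisfied $\ZFC$, reflection inside it would contradict the minimality of $\alpha$. So $\alpha\in S$. This applies to $L$, whether or not $0^\#$ exists.

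\section{Second-order set theories and class forcing}\label{sec:prelim}

We use the notation of \cite{GHK21}. Models have the form $\cV=\langle V,\in,\mathscr C\rangle$, and both $\GBC$ and $\KM$ include global choice. A family of classes is \emph{coded} if it is the family of sections $X_a$ of one class $X$. The class choice scheme $\CC$ consists of the statements
$$\forall a\,\exists X\,\varphi(a,X,Z)\rightarrow\exists X\,\forall a\,\varphi(a,X_a,Z).$$
Its restriction $\CC(\Sigma^1_1)$ is equivalent, by pairing, to the restriction to first-order $\varphi$. We write $\KM^+$ for $\KM+\CC$, and we use the following known results.
\begin{itemize}
\item Over $\GBC$, the principle $\CC(\Sigma^1_1)$ implies the class Fodor principle, and the latter is equivalent to the closure of the class club filter under diagonal intersections of coded sequences \cite[\S3]{GHK21}. In that case a coded union of set-many nonstationary classes is nonstationary.
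\item If $\KM$ is consistent, then so is $\KM^+$ \cite{Mar73}.
\item Tame forcing preserves $\KM$ and $\KM^+$ \cite{Ant18,AFG21}.
\item Forcing with the $\Ord$-c.c.\ is pre-tame, and each class club in the extension contains a class club of the ground model \cite[\S8]{GHK21}.
\end{itemize}

We say that a class forcing is \emph{distributive} if, in its separative preorder, every coded set-indexed family of open dense classes has dense intersection. Equivalently, it forces that every class function with set domain is a set of the ground model. Such forcing is tame \cite[\S4]{GHK21}. An iteration $\PP*\dot\QQ$ is distributive just in case $\PP$ is distributive and forces that $\dot\QQ$ is. Class names for distributive $\PP$ can be taken to be subclasses of $V\times\PP$, so in $\KM$ the forcing relation of each second-order formula is definable uniformly in $\PP$.

The union of a chain of models of $\GBC$ with the same sets satisfies $\GBC$. Distributivity and stationarity are $\Pi^1_1$ properties, so they hold in the union just in case they hold at all sufficiently late stages.

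A forcing is \emph{closed} if it has a dense subclass in which all descending sequences of set length have lower bounds. Closed forcing preserves stationary classes and the $\Ord$-c.c.\ of a tree, since a descending $\Ord$-sequence of conditions interprets a name for a class club, or a proper class antichain, as such an object in the ground model.

A class $E\of\Ord$ is \emph{nonreflecting} if $E\cap\delta$ is nonstationary in every ordinal $\delta$ of uncountable cofinality. Let $\QQ(E)$ consist of the closed sets of ordinals disjoint from $E$, ordered by end-extension. The next lemma is the class form of a standard fact.

\begin{lemma}\label{lem:kill}
Assume $\GBC$, and let $E$ be nonreflecting.
\begin{enumerate}
\item $\QQ(E)$ is distributive and adds a class club disjoint from $E$.
\item $\QQ(E)$ preserves every stationary class disjoint from $E$.
\item If $E$ is nonstationary, then $\QQ(E)$ is closed.
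\end{enumerate}
\end{lemma}

\begin{proof}
Fix a condition $c_0$ and a coded sequence of open dense classes $D_\beta$. The complement of $E$ is unbounded. So there is a club $C$ of limit ordinals $\theta>\sup c_0$ such that, for all $\beta,\beta'<\theta$, each condition bounded in $\theta$ has an extension in $D_\beta$ with maximum between $\beta'$ and $\theta$. Suppose $\langle\theta_i\mid i\leq\lambda\rangle$ is continuous and increasing in $C$, with $\theta_j\notin E$ for all limits $j\leq\lambda$. We can then build a descending sequence $\langle c_i\mid i\leq\lambda\rangle$ in which $c_{i+1}$ has maximum between $\theta_i$ and $\theta_{i+1}$ and lies in any prescribed $D_\beta$ with $\beta\leq\theta_i$. At a limit $j$ we take the union and add $\theta_j$.

For (1), take a limit point $\delta$ of $C$ with uncountable cofinality above $\lambda$. Choose the $\theta_i$ in a club subset of $C\cap\delta$ avoiding $E$, and put $c_{i+1}$ in $D_i$. For (2), let $Y$ be stationary and disjoint from $E$, and let $\dot C$ name a club. Let $D_\beta$ consist of the $c$ forcing some particular ordinal between $\beta$ and $\max c$ into $\dot C$. Take a limit point $\delta$ of $C$ in $Y$. We can choose the sequence with $\lambda=\cf\delta$ and $\theta_\lambda=\delta$, and put $c_{i+1}$ in $D_{\theta_i}$. Then $c_\lambda$ forces $\delta\in\dot C$. For (3), fix a club avoiding $E$ and use the conditions whose maximum lies in it.
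\end{proof}

We obtain nonreflecting classes by the usual forcing $\EE$. Its conditions are the functions $e:\gamma+1\to V$ for which $\{\alpha\mid e(\alpha)\neq\emptyset\}$ is nonreflecting. It is distributive, because a descending sequence can be continued by assigning the value $\emptyset$ at limit stages. The generic function gives a nonreflecting class $E$, partitioned into its fibers $E_a$ for $a\neq\emptyset$. Each $E_a$ is stationary: given a name for a club, force $\omega$ many increasing ordinals into it, interleaved with the heights of the conditions, and assign the value $a$ at their supremum.

\section{The universes of the class Fodor principle}\label{sec:universes}

Fix $\langle M,\in,A\rangle$ as in the main theorem. Call an elementary extension $N$ of this structure a \emph{top extension} if $M=V_\delta^N$ for some ordinal $\delta$ of $N$. A subset of $M$ is \emph{coded in $N$} if it is the collection of members of some element of $N$. Thus $A$ is coded in $N$. We already know that (2) implies (1), and the next two lemmas complete the proof.

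\begin{lemma}\label{lem:top}
Statement \textup{(1)} of the main theorem implies \textup{(3)}.
\end{lemma}

\begin{proof}
Let $\langle M,\in,\mathscr C\rangle$ witness (1). By the L\"owenheim-Skolem theorem, we may assume that $\mathscr C$ is countable. In an $\Ord$-enumeration of the sets, the first $\alpha$ sets are exactly those of $V_\alpha$ for a club of $\alpha$. So the class Fodor principle implies that a function with $h(\alpha)\in V_\alpha$ on a stationary class is constant on a stationary subclass.

Given $\lambda$, let $S_0$ be the class of ordinals of cofinality $\mu$, where $\mu>\lambda$ is regular in $M$. It is stationary. List externally the class functions $h_n:\Ord\to V$ of the model, and choose stationary classes $S_0\supseteq S_1\supseteq\cdots$ so that either $h_n$ is constant on $S_{n+1}$, or $h_n(\alpha)\notin V_\alpha$ for all $\alpha\in S_{n+1}$. Let $U$ consist of the classes of ordinals containing some $S_n$. By considering characteristic functions, we see that $U$ is an ultrafilter on the classes of ordinals. It contains no bounded class.

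Let $N$ be the ultrapower of $\langle M,\in,A\rangle$ by $U$, using the class functions of the model. Global choice gives the \L o\'s theorem. We identify $M$ with its elementary image and put $\delta=[\mathrm{id}]_U$. Every constant function represents a member of $V_\delta^N$. Conversely, if $[h_n]_U\in V_\delta^N$, then the second alternative was impossible at step $n$, so $h_n$ is constant on $S_{n+1}$. Hence $M=V_\delta^N$, and $\cf^N(\delta)=\mu$ because $S_0\in U$.
\end{proof}

For the converse we use Jensen's auxiliary hierarchy \cite{Jen72}, started above $V_\delta$. In a top extension, let $H_0=V_\delta\cup\{V_\delta,A\}$. Obtain $H_{\eta+1}$ from $H_\eta\cup\{H_\eta\}$ by one application of Jensen's finitely many basic rudimentary functions, in the version that preserves transitivity, and take unions at limits. We need two standard facts.
\begin{enumerate}
\item[(J1)] For each rudimentary function, and in particular for each instance of $\Delta_0$-separation, there is a number $n$ such that arguments in $H_\eta$ give values in $H_{\eta+n}$.
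\item[(J2)] The well-order of $V_\delta$ defined from $A$ induces well-orders $<_\eta$ of $H_\eta$. The order $<_{\eta+1}$ is a fixed rudimentary function of $H_\eta$ and $<_\eta$. For limit $\eta$, the order $<_\eta$ is definable over $H_\eta$ by a fixed formula.
\end{enumerate}
We use this fine hierarchy because a step of the ordinary constructible hierarchy would involve the nonstandard formulas of $N$, if there are any.

\begin{lemma}\label{lem:choice}
Statement \textup{(3)} of the main theorem implies \textup{(2)}.
\end{lemma}

\begin{proof}
For each $\lambda$, fix a top extension $N_\lambda$ as in (3). The well-founded part of its ordinals is isomorphic to a true limit ordinal $\theta_\lambda$. Let $\theta$ be the least of these, and let $N$ be one of the extensions attaining it. We call the ordinals of $N$ below $\theta$ standard. Let $\mathscr C$ be the collection of subsets of $M$ coded by an element of $H_\eta^N$ for some standard $\eta$. We shall show that $\langle M,\in,\mathscr C\rangle$ witnesses (2).

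First, every member of $\mathscr C$ is coded in every $N_\lambda$. Indeed, by external induction on $\eta<\theta$, the identity on $M$ extends to a coherent sequence of $\in$-isomorphisms between $H_\eta^N$ and $H_\eta^{N_\lambda}$. At a successor step, the new elements are values of finitely many rudimentary functions, and membership and equality between these values are expressed by standard $\Delta_0$ formulas about their arguments. At limits we take unions.

We have $A\in\mathscr C$, and first-order comprehension holds by (J1), because quantifiers over $M$ are bounded by $V_\delta\in H_0$. So global choice holds as well. For replacement, let $F\in\mathscr C$ be a function and $a\in M$, and choose $\lambda\geq|a|^M$. The function $F$ is coded in $N_\lambda$, where it maps into $V_\delta$ and $|a|<\cf\delta$. So $F\restrict a$ has rank below $\delta$ there, and it belongs to $M$. Thus $\langle M,\in,\mathscr C\rangle\models\GBC$.

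Now suppose that $\varphi$ is first-order, that $Z\in\mathscr C$, and that every $a\in M$ has a witness $X\in\mathscr C$ for $\varphi(a,X,Z)$. In $N$, this property of $a$ and $X$ is $\Delta_0$ in $V_\delta$ and $Z$. Each $a\in V_\delta$ has a witness in some $H_\eta$, so by replacement in $N$ there is a least $\eta$ such that $H_\eta$ contains witnesses for all $a$. Every nonstandard ordinal of $N$ has this property, and there is no least nonstandard ordinal. So $\eta$ is standard.

By (J1), (J2) and external induction, $<_\eta$ also appears at a standard level. Let $X_a$ be the $<_\eta$-least witness for $a$. The set $\{(a,x)\mid x\in X_a\}$ is a subset of $V_\delta$ that is $\Delta_0$-definable from $H_\eta$, $<_\eta$, $V_\delta$ and $Z$. By (J1) it belongs to $\mathscr C$, which verifies $\CC(\Sigma^1_1)$.
\end{proof}

Any class in a model of $\GBC$ can be paired with a global well-order to serve as $A$. So the main theorem gives the following.

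\begin{corollary}
Over any countable model of $\ZFC$, the theories $\GBC+\CC(\Sigma^1_1)$ and $\GBC$ with the class Fodor principle have the same $\Pi^1_1$ consequences. That is, a $\Sigma^1_1$ assertion with set parameters holds in some expansion of the model to one theory just in case it holds in some expansion to the other.
\end{corollary}

\begin{corollary}
Let $M$ be a countable model of $\ZFC$.
\begin{enumerate}
\item If $M$ is $\omega$-nonstandard, then it is a universe of $\GBC$ with the class Fodor principle if and only if it is recursively saturated.
\item If $M$ has a definable global well-order, then its definable classes satisfy the class Fodor principle if and only if $M$ is recursively saturated.
\item If $M$ is a transitive universe of $\GBC$ with the class Fodor principle, then it is a universe of $\GBC+\ETR_{\Ord}$, where $\ETR_{\Ord}$ says that first-order class recursions of length $\Ord$ have solutions.
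\end{enumerate}
\end{corollary}

\begin{proof}
Enayat \cite{Ena22} proved that a countable recursively saturated model of $\ZFC$ expands to a model of $\GBC+\CC(\Sigma^1_1)$, and that its definable classes suffice if it has a definable global well-order. Conversely, if $M$ is $\omega$-nonstandard and has a top extension $N$, then $M$ is recursively saturated, by overspill applied to the satisfaction relation of $V_\delta$ in $N$. This gives (1). Statement (2) follows, since we saw in the introduction that the definable classes of an $\omega$-standard model never satisfy the principle. For (3), expand $M$ to a model of $\GBC+\CC(\Sigma^1_1)$. The solution of a first-order recursion up to a given ordinal is unique. It exists, and so does the full solution, by external induction: at limits and at $\Ord$, class choice collects the earlier solutions.
\end{proof}

Say that $\Ord$ is \emph{$\Pi^1_1$-indescribable} if every true $\Pi^1_1$ assertion about class parameters holds of their restrictions in $\langle V_\alpha,\in,V_{\alpha+1}\rangle$ for stationarily many $\alpha$.

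\begin{theorem}\label{th:indescribable}
Assume $\GBC$ and that $\Ord$ is $\Pi^1_1$-indescribable. Then the class Fodor principle is equivalent to $\CC(\Sigma^1_1)$.
\end{theorem}

\begin{proof}
Assume the class Fodor principle, and suppose $\forall a\,\exists X\,\varphi(a,X,Z)$ with $\varphi$ first-order. Let $B_a$ be the class of $\alpha$ such that $a\in V_\alpha$ and some $x\of V_\alpha$ satisfies $\varphi(a,x,Z\cap V_\alpha)$ in $V_\alpha$. These classes form a coded family, and each contains a club by first-order reflection. By normality there is a club of limit ordinals $\alpha$ lying in $B_a$ for all $a\in V_\alpha$. For such $\alpha$, the axiom of choice shows that $\exists X\,\forall a\,\varphi(a,X_a,Z\cap V_\alpha)$ holds in $\langle V_\alpha,\in,V_{\alpha+1}\rangle$. The negation of this assertion is $\Pi^1_1$ and does not reflect to this club. So the assertion is true of $Z$.
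\end{proof}

\section{Chains of forcing extensions}

The following theorem is our source of models of $\KM$. Its proof adapts the infinite forcing of Robinson \cite{Rob71}, and it is related to the maximality principles of \cite{Ham03}.

Let $\cV$ be a countable model of $\KM$, and let $\Gamma$ be a second-order definable family of distributive forcing notions, allowing parameters from $\cV$, which includes the trivial forcing. We reinterpret the definition in each extension. Say that $\Gamma$ is \emph{persistent} if the following hold for every model $\cU$ reached from $\cV$ by finitely many $\Gamma$-extensions.
\begin{enumerate}
\item[(a)] A $\Gamma$-extension of a $\Gamma$-extension of $\cU$ is a $\Gamma$-extension of $\cU$.
\item[(b)] A forcing that is in $\Gamma$ in $\cU$ remains in $\Gamma$ in every $\Gamma$-extension of $\cU$.
\end{enumerate}

\begin{theorem}\label{th:chain}
If $\Gamma$ is persistent, then there is a chain $\cV=\cV_0\of\cV_1\of\cdots$ of successive $\Gamma$-extensions whose union $\cW$ satisfies $\KM$. Moreover, every $\Sigma^1_1$ assertion with parameters in $\cV_k$ that holds in some $\Gamma$-extension of $\cV_k$ holds in $\cW$.
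\end{theorem}

\begin{proof}
We translate each second-order formula $\varphi$ to a formula $\varphi^*$. The translation fixes atomic formulas and commutes with connectives and set quantifiers. The formula $(\exists X\varphi)^*$ says that some condition in some member of $\Gamma$ forces $\exists X\varphi^*$. Our models are countable, so it holds just in case some $\Gamma$-extension has a class $X$ with $\varphi^*(X)$.

We claim that $\varphi^*$, with parameters in $\cU$, is absolute between $\cU$ and each of its $\Gamma$-extensions $\cU[G]$. We argue by induction on $\varphi$. The models have the same sets, so only the class quantifier needs attention. If $(\exists X\varphi)^*$ holds in $\cU[G]$, then it holds in $\cU$ by (a). Conversely, suppose that $p\in\PP$ witnesses it in $\cU$. Take $H\of\PP$ generic over $\cU[G]$ with $p\in H$. Then $\cU[H]$ has a class $X$ with $\varphi^*(X)$. By (b) and the product lemma, $\cU[G][H]=\cU[H][G]$ is a $\Gamma$-extension of both $\cU[H]$ and $\cU[G]$. By the induction hypothesis it satisfies $\varphi^*(X)$, and so $(\exists X\varphi)^*$ holds in $\cU[G]$. This proves the claim.

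Now build the chain so that each formula $\exists X\varphi$, with each choice of parameters appearing in the chain, is considered at some stage $k$. If $(\exists X\varphi)^*$ then holds in $\cV_k$, we let $\cV_{k+1}$ be a $\Gamma$-extension containing a class $X$ with $\varphi^*(X)$. Otherwise we let $\cV_{k+1}=\cV_k$.

For parameters in $\cV_k$, it follows by induction on $\varphi$ that
$$\cW\models\varphi\quad\text{if and only if}\quad\cV_k\models\varphi^*.$$
For the class quantifier, if $(\exists X\varphi)^*$ holds in $\cV_k$, then by the claim it still holds when it is considered, and we add a witness. If a witness for $\varphi$ in $\cW$ lies in $\cV_m$ with $m\geq k$, then it satisfies $\varphi^*$ there, so $(\exists X\varphi)^*$ holds in $\cV_m$ and hence in $\cV_k$.

Thus any collection of sets definable in $\cW$ is definable in some $\cV_k$, where it is a class. So $\cW\models\KM$. The last statement of the theorem follows because $\varphi^*=\varphi$ for first-order $\varphi$.
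\end{proof}

\section{A forcing axiom for classes}

We first apply theorem \ref{th:chain} to a very large persistent family.

\begin{definition}
\textup{A class forcing $\PP$ is \emph{productively distributive} if $\PP\times\RR$ is distributive for every distributive $\RR$. The \emph{forcing axiom} for such forcing asserts that every $\Sigma^1_1$ assertion with class parameters that is forced by some condition in a productively distributive forcing is true.}
\end{definition}

In particular, the axiom provides a filter meeting any coded $\Ord$-sequence of dense subclasses of such a forcing. Note that $\PP$ is productively distributive just in case it is distributive in every distributive extension. The next two lemmas prove theorem \ref{th:axiom}.

\begin{lemma}
Every countable model of $\KM$ has an extension with the same sets satisfying $\KM$ and the forcing axiom.
\end{lemma}

\begin{proof}
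Let $\Gamma$ be the family of productively distributive forcing notions. A distributive extension of a distributive extension is a distributive extension, and this gives (b). For (a), suppose that $\PP\in\Gamma$ and that $p\in\PP$ forces $\dot\QQ\in\Gamma$. If $\RR$ is distributive, then $p$ forces that $\RR$ is distributive, and hence that $\dot\QQ\times\RR$ is. So $((\PP\restrict p)*\dot\QQ)\times\RR$ is distributive, as required.

Let $\cW=\bigcup_k\cV_k$ be given by theorem \ref{th:chain}. Suppose that $\PP$ is productively distributive in $\cW$ and that $p\in\PP$ forces $\varphi(\dot X,Z)$, with $\varphi$ first-order. Take $k$ with $\PP,\dot X,Z\in\cV_k$. If $\RR$ is distributive in $\cV_k$, then it remains so in each later stage, since these are $\Gamma$-extensions, and hence in $\cW$. So $\PP\times\RR$ is distributive in $\cW$ and therefore in $\cV_k$. Thus $\PP$ is in $\Gamma$ in $\cV_k$, and $p$ forces $\varphi(\dot X,Z)$ there as well. By theorem \ref{th:chain}, $\cW$ satisfies $\exists X\varphi(X,Z)$.
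\end{proof}

\begin{lemma}
Assume $\KM$ and the forcing axiom.
\begin{enumerate}
\item Every nonreflecting class is nonstationary.
\item Some regressive function on a class club has no stationary fiber.
\item $\diamondsuit_{\Ord}$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the three distributivity proofs below works in every extension with the same sets, so the forcing notions are productively distributive.

For (1), use $\QQ(E)$ and lemma \ref{lem:kill}.

For (2), a condition is a pair $(c,f)$, where $c$ is a closed set of nonzero ordinals and $f$ is regressive on $c$. We require that for every limit point $\delta$ of $c$ with uncountable cofinality, $f$ is injective on some club subset of $\delta$ contained in $c$. The order is end-extension, and any larger ordinal can be added to a condition. To meet $\lambda$ many dense classes, first make $\max c>\lambda$, and then build a descending sequence with increasing maxima $\gamma_i$. At a limit $i\leq\lambda$, add $\gamma_i=\sup_{j<i}\gamma_j$ with $f(\gamma_i)=i$. If $i$ has uncountable cofinality, the $\gamma_j$ for limit $j<i$ form the required club. So the forcing is distributive. It adds a regressive function on a class club whose fibers are all nonreflecting. By the axiom such a function exists, and by (1) its fibers are nonstationary.

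For (3), a $\diamondsuit_{\Ord}$-sequence would yield cofinal sets $a_\alpha\of\alpha$ of order type $\cf\alpha$, for limit $\alpha$, such that every unbounded class contains some $a_\alpha$. Given any such sets, let the conditions be the functions $x:\gamma\to2$ that are not identically $1$ on $a_\alpha$ for any limit $\alpha\leq\gamma$. A condition can be extended by any number of zeros, and by a single one. So the forcing adds an unbounded class containing no $a_\alpha$, and it suffices to show that it is distributive.

Fix $x_0$, an infinite cardinal $\lambda$, and open dense classes $D_i$ for $i<\lambda$. Choose a continuous increasing sequence $\langle\theta_i\mid i\leq\lambda\rangle$ above the length of $x_0$, such that $\cf\theta_{i+1}>\lambda$ and every condition shorter than $\theta_{i+1}$ has an extension in $D_i$ shorter than $\theta_{i+1}$. The union $a$ of the $a_{\theta_j}$ for limit $j\leq\lambda$ has size at most $\lambda$. Given $x_i$ of length at most $\theta_i$, extend it by zeros past $\theta_i$ and past the bounded set $a\cap\theta_{i+1}$, and then to some $x_{i+1}\in D_i$ shorter than $\theta_{i+1}$. At a limit $j$, the union has length $\theta_j$ and vanishes on $a_{\theta_j}\setminus\theta_0$, so it is a condition. The final condition lies in every $D_i$.
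\end{proof}

Statement (2) shows that class choice refutes the axiom. Together with Fodor's lemma for sets, the function constructed there also shows that $\Ord$ is not Mahlo. Jensen \cite{Jen72} proved that in $L$ every regular uncountable cardinal that is not weakly compact carries a $\diamondsuit$-sequence and a nonreflecting stationary set. By theorem \ref{th:axiom}, neither conclusion can be proved for $\Ord$ in $\KM$ from the assumption that $\Ord$ is not Mahlo, even with $V=L$ or any other first-order axioms consistent with $\KM$.

\section{The class Fodor principle is not invariant under class forcing}\label{sec:invariance}

To destroy the principle, we shall arrange that a tree has branches which at first add no essentially new clubs, but which define such clubs after further forcing. We add the tree as in Jech \cite{Jec67}, and we use Kunen's idea \cite{Kun78} of adding it together with its branches. Branches through Suslin trees are used to violate class choice in \cite{GHJ26}.

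A \emph{tree of height $\gamma$}, for $\gamma\geq1$, is a nonempty set $t\of\omega^{\leq\gamma}$ closed under initial segments, in which every node extends to a \emph{top node}, of length $\gamma$, and every shorter node has all its immediate successors. For $m<\omega$, let $\TT_m$ consist of the pairs $(t,\vec b)$, where $t$ is a tree and $\vec b$ is an $m$-tuple of its top nodes. A stronger condition end-extends $t$ and extends each $b_i$. Thus $\TT_0$ adds a class tree $T$, and $\TT_m$ is equivalent to $\TT_0*\dot T^m$.

Let $\BS_m$ consist of the tuples $(t,\vec b,k,f)$, where $(t,\vec b)\in\TT_m$ has height $\gamma$, where $k\of t$ and $f:\gamma+1\to\omega$, and where the following hold.
\begin{enumerate}
\item[(i)] If $x\in t$ has limit length $\alpha$ and cofinally many of its proper initial segments are in $k$, then $f(\alpha)>x(0)$.
\item[(ii)] Every $x\in t$ extends to a top node $y$ such that no $z$ with $x\subsetneq z\of y$ is in $k$.
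\end{enumerate}
The order is end-extension in each coordinate.

\begin{lemma}\label{lem:trees}
Assume $\KM$, and let $m<\omega$.
\begin{enumerate}
\item $\BS_m$ and $\TT_m$ are distributive, and the natural map $\BS_m\to\TT_m$ is a projection.
\item $\TT_0$ forces that for all distinct $a_1,\ldots,a_m$ on one level of $T$, the product of the cones above them has the $\Ord$-c.c. In particular, $T$ is Suslin.
\end{enumerate}
\end{lemma}

\begin{proof}
When building a descending sequence in $\BS_m$ with increasing heights, we attach a \emph{thread} to each node $x$ that appears. At the first stage containing $x$, the thread is a top node given by (ii). At each later successor stage we extend its current top node by (ii) again. At a limit stage we take unions, and we let the new top level consist of the threads and the $b_i$. We put no new node in $k$, and we give $f$ a top value above every $b_i(0)$. The threads verify (ii). They also meet $k$ only boundedly often, so (i) holds. Hence the sequence can always be continued, whatever we do at successor stages, and $\BS_m$ is distributive. The same construction without $k$ and $f$ works for $\TT_m$, and there a thread may be continued through any extension of its top node.

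If $(t,\vec b,k,f)\in\BS_m$ and $(t',\vec b')\leq(t,\vec b)$, then keeping $k$ and extending $f$ by zeros gives a condition over $(t',\vec b')$. So the map is a projection.

For (2), suppose that $t$ contains the $a_i$ and forces that $\dot A$ is a maximal antichain in the product of the cones. Given threads through $a_1,\ldots,a_m$ respectively, their top nodes are distinct. So we can extend the current condition, and continue these threads, so that the tuple of their top nodes lies above a particular tuple forced to be in $\dot A$. Build a descending sequence in $\omega$ rounds. In each round, treat in this way, one after another, all such tuples of threads that existed at the start of the round. The top level of the final limit condition consists of threads, and every tuple of them above $\vec a$ has been treated. So this condition forces that the set-many members of $\dot A$ we found already form a maximal antichain. Thus $\dot A$ is forced to be a set.
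\end{proof}

We can now prove theorem \ref{th:forcing}(1) in a strong form.

\begin{theorem}
Every countable model of $\KM^+$ has an extension $\cW$ with the same sets satisfying $\KM$ and the class Fodor principle, such that in some distributive forcing extension of $\cW$, a function $F:\Ord\to\omega$ has no stationary fiber.
\end{theorem}

\begin{proof}
Let $\cV\models\KM^+$ be countable, and add $T$ by $\TT_0$. By lemma \ref{lem:trees}, each $T^m$ is distributive in $\cV[T]$. Since $T^{m+m'}$ is distributive there, $T^{m'}$ remains distributive after forcing with $T^m$. So $\Gamma=\{T^m\mid m<\omega\}$ is persistent over $\cV[T]$. Let $\cW=\bigcup_j\cV_j$ be given by theorem \ref{th:chain}. Then $\cW\models\KM$, and for every $n<\omega$ it has a cofinal branch $b$ of $T$ with $b(0)=n$.

Each $\cV_j$ satisfies $\KM^+$, and hence the class Fodor principle. The tuples of distinct nodes on one level are dense in $T^m$, so $\cV_j$ is an $\Ord$-c.c.\ extension of $\cV[T]$. Hence every club of $\cW$ contains a club of $\cV[T]$, and a class stationary in some $\cV_j$ is stationary in $\cW$. A regressive function on a stationary class of $\cW$ lies in some $\cV_j$ and has a stationary fiber there, which stays stationary. So $\cW$ satisfies the class Fodor principle.

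In $\cV[T]$, let $\PP$ consist of the pairs $(k,f)$ that satisfy (i) and (ii) for some initial segment of $T$, ordered by end-extension. Conditions (i) and (ii) do not mention $\vec b$. So for every $m$, the quotient of $\BS_m$ by a generic filter for $\TT_m$ with tree $T$ is isomorphic to this same $\PP$. It follows from lemma \ref{lem:trees} that $\PP$ is distributive in every $\cV_j$, and hence in $\cW$.

Let $G\of\PP$ be generic over $\cW$, giving $K\of T$ and $F:\Ord\to\omega$. Fix $n$ and a cofinal branch $b\in\cW$ with $b(0)=n$. A condition can be extended to any larger height $\gamma$ without changing $k$, and then by one more level with $b\restrict(\gamma+1)$ added to $k$. This keeps (ii), because every node has other immediate successors. By genericity, $b$ has unboundedly many initial segments in $K$. The limit points of their lengths form a class club, on which $F>n$ by (i). So no fiber of $F$ is stationary in $\cW[G]$.
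\end{proof}

In $\cW$ there is no coded sequence of cofinal branches $b_n$ with $b_n(0)=n$, since the corresponding clubs of $\cW[G]$ would have a common point. So $\KM$ with the class Fodor principle does not prove class choice even for $\omega$ many first-order properties.

\begin{proof}[Proof of theorem \ref{th:forcing}(2)]
Force with $\EE$ over a countable model of $\KM^+$, to obtain a model $\cV$ with disjoint stationary classes $E_n$, for $0<n<\omega$, whose union $E'$ is nonreflecting. Let $\Gamma$ consist of the finite products of the $\QQ(E_n)$. It is persistent by lemma \ref{lem:kill}(1). Let $\cW=\bigcup_j\cV_j$ be given by theorem \ref{th:chain}. Every $E_n$ is nonstationary in $\cW$. Each $\cV_j$ arises from a product involving only finitely many of the $E_n$, and the others remain stationary there by lemma \ref{lem:kill}(2). So $E'$ is stationary in $\cW$, and the class Fodor principle fails.

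Let $C$ be generic over $\cW$ for the distributive forcing $\QQ(E')$. Then $\cW[C]$ is the union of the models $\cV_j[C]$, which satisfy $\KM^+$. By the product lemma and lemma \ref{lem:kill}(3), each $\cV_{j+1}[C]$ is an extension of $\cV_j[C]$ by closed forcing, so it preserves stationary classes. As before, the class Fodor principle passes to the union $\cW[C]$.
\end{proof}

\section{The class Fodor principle and $\Ord$-c.c.\ forcing}

For $\Ord$-c.c.\ forcing, the answer depends on the amount of comprehension available.

\begin{proof}[Proof of theorem \ref{th:forcing}(3)]
Assume $\GBC$, $\Pi^1_1$-comprehension and the class Fodor principle. Let $G$ be generic for an $\Ord$-c.c.\ forcing, and suppose that $F=\dot F_G$ is regressive on $S=\dot S_G$ and has no stationary fiber. We show that $S$ is nonstationary.

In the ground model, let $S_{q,\beta}$ be the class of $\alpha$ such that some extension of $q$ forces $\alpha\in\dot S$ and $\dot F(\alpha)=\beta$. By comprehension, the open classes
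$$O_\beta=\{q\mid S_{q,\beta}\text{ is nonstationary}\}$$
form a coded sequence. Using the global well-order, choose a maximal antichain $A_\beta$ of each $O_\beta$. These are sets. By normality there is a club $C$ such that $\alpha\notin S_{q,\beta}$ whenever $\alpha\in C$, $\beta<\alpha$ and $q\in A_\beta$.

The fiber of $F$ over $\beta$ is disjoint from a ground-model club, and some $q\in G$ forces this. Then $q\in O_\beta$, so $G$ meets $O_\beta$ and hence $A_\beta$. If $\alpha\in C\cap S$ and $\beta=F(\alpha)$, then $\alpha\in S_{q,\beta}$ for $q\in G\cap A_\beta$, contrary to the choice of $C$. So $C\cap S$ is empty.
\end{proof}

To show that some comprehension is needed, we make the club filter determine branches of a Suslin tree that are not themselves classes.

\begin{proof}[Proof of theorem \ref{th:forcing}(4)]
Force with $\EE\times\TT_0$ over a countable model of $\KM^+$ to obtain $\cU_0$, with the nonreflecting class $E$, its stationary pieces $E_a$, and the tree $T$.

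We first observe that $T$ remains Suslin after forcing over $\cU_0$ with any finite product of notions $\QQ(B)$, for classes $B\of E$ of $\cU_0$. Let $H$ be generic for such a product, and let $C$ be generic for $\QQ(E)$ over $\cU_0[H]$. By the product lemma, $T$ is $\TT_0$-generic over the extension by $E$ and $C$, so it is Suslin in $\cU_0[C]$ by lemma \ref{lem:trees}. The forcing adding $H$ is closed in $\cU_0[C]$. So $T$ is Suslin in $\cU_0[C][H]$, and therefore in $\cU_0[H]$.

Let $D$ be the class of $\alpha$ that lie in $E_{(s,t)}$ for some nodes $s\of t$ of $T$ of length less than $\alpha$. For such $\alpha$, put $\sigma(\alpha)=s$, and choose a node $q(\alpha)\supseteq t$ of length $\alpha$. For nodes $s\of t$, define
\begin{align*}
S(s,t)&=\{\alpha\in D\mid\sigma(\alpha)=s\text{ and }t\of q(\alpha)\},\\
B(s,t)&=\{\alpha\in D\mid\sigma(\alpha)=s\text{ and }t\not\of q(\alpha)\}.
\end{align*}
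Each $S(s,t)$ is stationary in $\cU_0$, since it contains a tail of $E_{(s,t)}$.

We build a chain $\cU_0\of\cU_1\of\cdots$ of models of $\KM^+$. At each stage every node $s$ has a \emph{target} $\tau(s)\supseteq s$, initially $s$ itself. A step consists of extending the target of one node $s$ to some $t$ and forcing with $\QQ(B(s,t))$. Thus $B(s,\tau(s))$ is always nonstationary, and $T$ is Suslin at every stage.

Call $Y\of D$ \emph{secured} at a stage if there is an $s$ such that $Y\cap S(s,t)$ is stationary for all $t\supseteq\tau(s)$. A secured class stays secured. Indeed, for $t$ above the new target of $s$, the class $S(s,t)$ is disjoint from the class just made nonstationary, so lemma \ref{lem:kill}(2) applies. In particular, each $\sigma^{-1}(s)$ is stationary at every stage.

Any $Y\of D$ that is stationary at some stage can be secured in one step. By the class Fodor principle at that stage, we may shrink $Y$ so that $\sigma$ has a constant value $s$ on it. Then $Y\cap S(s,\tau(s))$ is stationary. Suppose that the $t$ with $Y\cap S(s,t)$ nonstationary were dense above $\tau(s)$. A maximal antichain of them would be a set, and for all large $\alpha\in S(s,\tau(s))$ the node $q(\alpha)$ would extend one of its members. Then $Y\cap S(s,\tau(s))$ would be nonstationary. So there is $t\supseteq\tau(s)$ such that $Y\cap S(s,t')$ is stationary for all $t'\supseteq t$. Making $t$ the target of $s$ secures $Y$.

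Along with the chain we choose increasing nodes $r_0\of r_1\of\cdots$ of $T$, attending to the following countably many tasks.
\begin{itemize}
\item For each regressive function in the chain, with domain $S$, if $S\cap D$ is stationary when we consider it, then we secure a stationary subclass of $S\cap D$ on which the function is constant.
\item For each dense subclass of $T$ in the chain, we put some $r_j$ in it.
\item For each node $s$, we extend $\tau(s)$ and the current $r_j$ to incomparable nodes.
\end{itemize}
Let $\cW=\bigcup_j\cU_j$. It satisfies $\GBC$, the tree $T$ is Suslin in it, and $b=\bigcup_jr_j$ is a generic branch over it.

Consider a regressive function on a stationary class $S$ of $\cW$. If $S\cap D$ was stationary when we considered it, we secured a fiber. Otherwise $S\setminus D$ was stationary then, and so was some fiber within $S\setminus D$, which all later steps preserve by lemma \ref{lem:kill}(2). So $\cW$ satisfies the class Fodor principle.

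In $\cW[b]$, let $S^*=\{\alpha\in D\mid q(\alpha)\of b\}$. For each club $C$ of $\cW$, the nodes $q(\alpha)$ with $\alpha\in C\cap D$ are dense in $T$, because every $\sigma^{-1}(s)$ is stationary. So $S^*$ meets $C$, and by the $\Ord$-c.c.\ it is stationary in $\cW[b]$. The function sending $\alpha\in S^*$ to the length of $\sigma(\alpha)$ is regressive. On its fiber over $\beta$, the value of $\sigma$ is $s=b\restrict\beta$. At some stage the target $t$ of $s$ was made incomparable with $b$, so this fiber is contained in the nonstationary class $B(s,t)$. Thus the class Fodor principle fails in $\cW[b]$.
\end{proof}

\section{Questions}

The proof of the main theorem uses the full class Fodor principle in order to make $M$ an element of the ultrapower. It does not apply to the weak forms isolated in \cite{GHK21}.

\begin{question}
Which models of $\ZFC$ are universes of $\GBC$ with the bounded class Fodor principle, or with the class ${<}\Ord$-Fodor principle?
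\end{question}

Our arguments destroy the principle by killing or by branching through a Suslin tree. Closed forcing does neither.

\begin{question}
Can closed class forcing, such as adding a Cohen class of ordinals, destroy the class Fodor principle over $\KM$?
\end{question}

Finally, two distributive forcing notions can be incompatible, and so theorem \ref{th:chain} does not apply to the family of all of them.

\begin{question}
Is $\KM$ consistent with the forcing axiom for all distributive class forcing?
\end{question}

\begin{thebibliography}{GHK21}

\bibitem[AFG21]{AFG21}
Carolin Antos, Sy-David Friedman, and Victoria Gitman.
\newblock Boolean-valued class forcing.
\newblock {\em Fund. Math.}, 255:231--254, 2021.

\bibitem[Ant18]{Ant18}
Carolin Antos.
\newblock Class forcing in class theory.
\newblock In {\em The hyperuniverse project and maximality}, pages 1--16. Birkh\"auser/Springer, 2018.

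\bibitem[BS75]{BS75}
Jon Barwise and John Schlipf.
\newblock On recursively saturated models of arithmetic.
\newblock In {\em Model theory and algebra}, volume 498 of {\em Lecture Notes in Math.}, pages 42--55. Springer, 1975.

\bibitem[Ena22]{Ena22}
Ali Enayat.
\newblock Set theoretical analogues of the Barwise-Schlipf theorem.
\newblock {\em Ann. Pure Appl. Logic}, 173:103158, 2022.

\bibitem[GHJ26]{GHJ26}
Victoria Gitman, Joel David Hamkins, and Thomas A. Johnstone.
\newblock Class choice and the surprising weakness of Kelley-Morse set theory.
\newblock arXiv:2601.23165, 2026.

\bibitem[GHK21]{GHK21}
Victoria Gitman, Joel David Hamkins, and Asaf Karagila.
\newblock Kelley-Morse set theory does not prove the class Fodor principle.
\newblock {\em Fund. Math.}, 254:133--154, 2021. arXiv:1904.04190.

\bibitem[Ham03]{Ham03}
Joel David Hamkins.
\newblock A simple maximality principle.
\newblock {\em J. Symbolic Logic}, 68:527--550, 2003.

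\bibitem[Hut76]{Hut76}
John E. Hutchinson.
\newblock Elementary extensions of countable models of set theory.
\newblock {\em J. Symbolic Logic}, 41:139--145, 1976.

\bibitem[Jec67]{Jec67}
Tom\'a\v s Jech.
\newblock Non-provability of Souslin's hypothesis.
\newblock {\em Comment. Math. Univ. Carolinae}, 8:291--305, 1967.

\bibitem[Jen72]{Jen72}
R. Bj\"orn Jensen.
\newblock The fine structure of the constructible hierarchy.
\newblock {\em Ann. Math. Logic}, 4:229--308, 1972.

\bibitem[Kar18]{Kar18}
Asaf Karagila.
\newblock Fodor's lemma can fail everywhere.
\newblock {\em Acta Math. Hungar.}, 154:231--242, 2018.

\bibitem[Kun78]{Kun78}
Kenneth Kunen.
\newblock Saturated ideals.
\newblock {\em J. Symbolic Logic}, 43:65--76, 1978.

\bibitem[Mar73]{Mar73}
W. Marek.
\newblock On the metamathematics of impredicative set theory.
\newblock {\em Dissertationes Math.}, 98, 1973.

\bibitem[Rob71]{Rob71}
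Abraham Robinson.
\newblock Infinite forcing in model theory.
\newblock In {\em Proceedings of the Second Scandinavian Logic Symposium}, pages 317--340. North-Holland, 1971.

\end{thebibliography}
\end{document}
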